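\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Sg}{\mathsf{\Sigma}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}
\title{Gaussian Multiple and Random Access under Maximal Error: Capacity Region and Dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the capacity region and the second-order coding region of a class of $K$-transmitter Gaussian multiple access channels (MACs) under a maximal-error constraint with deterministic encoders. The transmitters have linearly independent signatures, as in code-division or multi-antenna reception. The class contains all weakly correlated signatures at all powers, and all linearly independent signatures above an explicit signal-to-noise ratio. Each average-error bound $\frac12\log\det(\ms I+\ms G)$ is replaced by the minimum of $\frac12\log\det(\Sg^{-1}+\ms G)$ over correlation matrices $\Sg$, so the region is strictly smaller unless the signatures are orthogonal. When no two signatures are orthogonal, the achievability and converse bounds agree up to $o(\sqrt n)$ nats on the entire boundary, and the second-order region is a polytope. The converse rests on a new dimension-free inequality for couplings of arbitrary codebooks. The same limits are attained by a rateless random access code for which the set of active transmitters is not known in advance.
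\end{abstract}

\section{Introduction}
The messages of devices that share an uplink need not be independent and uniform. Sensors that report the same event, for example, may send exactly the combination of messages on which a code fails. A guarantee for every combination is expressed by the maximal probability of error. This paper asks how much information a Gaussian multiple access channel (MAC) can carry in $n$ channel uses under that guarantee.

With one transmitter, the guarantee costs nothing in the first two terms. Under either the average or the maximal error criterion, the largest code with error probability $\epsilon$ and per-codeword power $P$ satisfies
\begin{equation}\label{eq:p2p}
\log M=\frac n2\log(1+P)-\sqrt{nV(P)}\,Q^{-1}(\epsilon)+O(\log n),\qquad V(P)=\frac12\Big(1-\frac1{(1+P)^2}\Big),
\end{equation}
as shown by Polyanskiy \emph{et al.}~\cite{ppv}.

For the Gaussian MAC under average error, MolavianJazi and Laneman~\cite{ml} and Scarlett \emph{et al.}~\cite{smg} prove second-order achievability bounds. Yavas, Kostina, and Effros~\cite{yke}, whose work is the starting point of this paper, improve the third-order term. They also show that the same performance is possible on a random access channel (RAC), where the active transmitters are unknown. Kosut~\cite{kosut} proves a converse with a second-order term of order $\sqrt n$, and Tan~\cite{tan1,tan2} obtains the exact second-order term for two transmitters at the corner points and on the sum-rate face.

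Under maximal error, even the first-order term is problematic. Deleting bad message pairs destroys the product structure of a MAC code, and Dueck~\cite{dueck} gives a discrete MAC whose maximal-error capacity region is smaller than its average-error region. Randomized encoders remove the difference (see Cai~\cite{cai}), but no general formula is known for deterministic encoders. Moulin~\cite{moulin} and Wei and Kosut~\cite{wk} prove second-order converses under maximal error. Their first-order terms are the average-error ones, so they cannot be tight where the two regions differ.

We consider the Gaussian MAC in which each transmitter reaches the receiver along its own signature vector. Its average-error capacity region is classical~\cite{verdu}. For linearly independent signatures that are weakly correlated or are received at sufficiently high power, we find the maximal-error capacity region for every $K$ and prove a strong converse. If no two signatures are orthogonal, we also find the exact second-order term at every boundary point. We know of no earlier determination of even the first-order term for these channels, apart from the orthogonal case.

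The loss occurs because a product of codebooks contains correlated codeword tuples, and these must be decoded too. That idea is familiar from sphere-packing bounds for the MAC~\cite{nazari}. The difficulty is that a carefully designed code may contain far fewer correlated tuples than a random one. Our main tool, Theorem~\ref{thm:coupling}, shows that whatever a code gains in this way is lost through the non-Gaussianity of its channel output.

Several ingredients come from earlier work. The use of the code-induced output distribution together with the Poincar\'e inequality is due to Polyanskiy and Verd\'u~\cite{pv}. Polyanskiy and Wu~\cite{pw} use Talagrand's inequality in a Gaussian multiuser converse. The observation that makes the posterior factorize in Section~\ref{sec:high} is a Hubbard--Stratonovich transform, as used by Bauerschmidt and Bodineau~\cite{bb}. Lemma~\ref{lem:middle} is an entropic relative of the reverse H\"older inequality in~\cite{cdp}. The achievability proof uses sunflowers in the manner of Erd\H os and Tetali~\cite{et}, and the standard splitting of a Gaussian observation into two independent ones (e.g.,~\cite{bbh}).

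Section~\ref{sec:notation} sets the notation. Sections~\ref{sec:mac} and~\ref{sec:rac} state and discuss the results for the MAC and the RAC. Section~\ref{sec:coupling} proves the coupling inequality, and Sections~\ref{sec:converse}--\ref{sec:racproof} prove the coding theorems. Section~\ref{sec:end} lists what remains open.

\section{Notation}\label{sec:notation}
We write $[K]=\{1,\dots,K\}$. The symbols $\cS,\mc T,\cA$ denote non-empty subsets of $[K]$, and $M_\cS=\prod_{i\in\cS}M_i$. Bold symbols denote vectors and $K\times n$ arrays. An array $\mb x$ has rows $\mb x_i$, sub-arrays $\mb x_\cS$, Frobenius norm $\|\mb x\|$, and Gram matrix $\hat\Sg(\mb x)=\mb x\mb x^T/n$.

Square matrices are set in sans serif. For a matrix $\ms A$, $\ms A_\cS$ is a principal submatrix, $\ms A_{\cS,\mc T}$ is a block, and $\|\ms A\|$ is the operator norm. The symbols $\preceq$ and $\prec$ refer to the positive semidefinite order. A \emph{correlation matrix} is a positive semidefinite matrix with unit diagonal.

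We write $\phi_{\ms A}$ for the law, and the density, of an array with $n$ independent $\mc N(0,\ms A)$ columns. Relative entropy is $D(\cdot\|\cdot)$, the quadratic Wasserstein distance is $W_2$, and $Q$ is the standard Gaussian tail function. Logarithms are natural. Constants implicit in $O(\cdot)$ and $o(\cdot)$ do not depend on the code or on the messages.

\section{Capacity Region and Dispersion of the Gaussian MAC}\label{sec:mac}
\subsection{System Model}
Transmitter $i\in[K]$ has power $P_i>0$ and a real unit-norm signature $\mb h_i$. The signatures are linearly independent. At time $j$, the receiver observes $\sum_i\sqrt{P_i}\,\mb h_iX_{ij}$ in independent standard Gaussian noise. Define
\begin{equation}
\ms R_{ik}=\langle\mb h_i,\mb h_k\rangle,\qquad \ms G_{ik}=\sqrt{P_iP_k}\,\ms R_{ik},\qquad \ms N=\ms G^{-1},\qquad \chi=\frac{\lambda_{\max}(\ms R)}{\lambda_{\min}(\ms R)}.
\end{equation}
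The least-squares estimate of the input is a sufficient statistic, so the channel is equivalent to
\begin{equation}\label{eq:channel}
\mb Y=\mb X+\mb Z,\qquad \mb Z\sim\phi_{\ms N}.
\end{equation}
If $\mb x_{\cS^c}$ is known, then a sufficient statistic for $\mb X_\cS$ is
\begin{equation}\label{eq:sub}
\mb Y_\cS+(\ms G_\cS)^{-1}\ms G_{\cS,\cS^c}(\mb Y_{\cS^c}-\mb x_{\cS^c})=\mb X_\cS+\mb Z',\qquad \mb Z'\sim\phi_{(\ms G_\cS)^{-1}}.
\end{equation}
This \emph{subchannel} has the form \eqref{eq:channel} with $\ms G_\cS$ in place of $\ms G$.

\begin{definition}
An $(n,M_1,\dots,M_K,\epsilon)$-MAC code consists of deterministic encoders $\ms f_i\colon[M_i]\to\mathbb R^n$ with $\|\ms f_i(m_i)\|^2\le n$, and a decoder that recovers \emph{every} message tuple with probability at least $1-\epsilon$. The $\epsilon$-capacity region is the closure of the set of rate vectors $(R_i)$ for which such codes with $M_i\ge e^{nR_i}$ exist for all large $n$.
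\end{definition}

We allow the decoder to randomize. This is immaterial, since one silent channel use supplies it with an independent Gaussian variable.

\subsection{Matching Achievability and Converse Bounds}
For each $\cS$, define
\begin{equation}\label{eq:C}
C_\cS=\min_{\Sg}\ \frac12\log\det\big(\Sg^{-1}+\ms G_\cS\big),
\end{equation}
where $\Sg$ ranges over positive definite $|\cS|\times|\cS|$ correlation matrices. This is a convex program with a unique minimizer $\Sg^*_\cS$ (Lemma~\ref{lem:opt}). Let
\begin{equation}\label{eq:V}
V_\cS=\frac12\tr\big[\ms I-(\ms I+\ms G_\cS\Sg^*_\cS)^{-2}\big].
\end{equation}
We call the channel \emph{admissible} if at least one of the following conditions holds:
\begin{enumerate}
\item[(A1)] $\chi\le3/2$;
\item[(A2)] $K=2$ and $|\ms R_{12}|\le0.36$;
\item[(A3)] $\lambda_{\min}(\ms G)\ge1+\chi^{3/2}$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Fix $\epsilon\in(0,1)$ and $\delta>0$. The following statements hold for all large $n$.
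\begin{enumerate}
\item[a)] If the channel is admissible, then every $(n,M_1,\dots,M_K,\epsilon)$-MAC code satisfies
\begin{equation}\label{eq:conv}
\log M_\cS\le nC_\cS-\sqrt{nV_\cS}\,Q^{-1}(\epsilon)+\delta\sqrt n\quad\text{for all }\cS.
\end{equation}
\item[b)] If no entry of $\ms R$ is zero, then an $(n,M_1,\dots,M_K,\epsilon)$-MAC code exists whenever
\begin{equation}\label{eq:ach}
\log M_\cS\le nC_\cS-\sqrt{nV_\cS}\,Q^{-1}(\epsilon)-\delta\sqrt n\quad\text{for all }\cS.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:cap}
For every admissible channel and every $\epsilon\in(0,1)$, the $\epsilon$-capacity region under maximal error is
\begin{equation}\label{eq:region}
\Big\{(R_1,\dots,R_K)\in\mathbb R_+^K\colon\sum_{i\in\cS}R_i\le C_\cS\text{ for all }\cS\Big\}.
\end{equation}
\end{corollary}
\begin{IEEEproof}
See Section~\ref{sec:converse} for the converse parts and Section~\ref{sec:ach} for the direct parts.
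\end{IEEEproof}

The following remarks put these results in context.
\begin{enumerate}
\item The choice $\Sg=\ms I$ in \eqref{eq:C} gives the average-error region~\cite{verdu}. By Lemma~\ref{lem:opt}, this choice is optimal only if $\ms G_\cS$ is diagonal. An admissible channel therefore has a strictly smaller sum capacity under maximal error unless its signatures are orthogonal.

\item For $K=2$, let $r=\ms R_{12}$ and $T=1+P_1+P_2$. With $\rho=\Sg_{12}$, the determinant in \eqref{eq:C} equals $(1-r^2)P_1P_2+(T+2\rho r\sqrt{P_1P_2})/(1-\rho^2)$. Minimizing over $\rho$ gives
\begin{equation}\label{eq:two}
C_{\{1,2\}}=\frac12\log\big((1-r^2)P_1P_2+\lambda\big),\qquad \lambda=\frac{T+\sqrt{T^2-4r^2P_1P_2}}2,\qquad \rho^*=-\frac{r\sqrt{P_1P_2}}\lambda.
\end{equation}
The average-error formula has $T$ in place of $\lambda$. The loss can be numerically small: it is about $0.006$ nats per channel use when $r=0.36$ and $P_1=P_2=1$.

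\item Under average error, the bounds of~\cite{ml,smg,yke} have rounded corners and contain a cross-dispersion term caused by the fluctuating inner products of the codewords. Neither feature appears here. The dispersion $V_\cS$ is the sum of $V(\cdot)$ in \eqref{eq:p2p} over the eigenvalues of $\ms G_\cS\Sg_\cS^*$. The corners stay sharp because different constraints are tight for different message tuples.

\item Conditions (A1) and (A2) allow arbitrary powers. Condition (A3) holds for arbitrary linearly independent signatures once every $P_i$ is at least $(1+\chi^{3/2})/\lambda_{\min}(\ms R)$.

\item The converse does need some condition. For $K=2$, time division achieves the sum rate $\frac12\log T$ under maximal error. This exceeds \eqref{eq:two} when $r^2>\lambda/(1+\lambda)$. In particular, the constant in (A2) cannot be raised above $1/\sqrt2$.
\end{enumerate}

\section{Optimal Decoding Times for the Gaussian RAC}\label{sec:rac}
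Now let an unknown non-empty set $\cA$ of transmitters be active, and let the others send zero. We adopt the rateless protocol of~\cite{yke}. Unlike in~\cite{yke}, each transmitter has its own signature and codebook, and there is no common randomness.

\begin{definition}
An $(\{n_\cA\},M,\epsilon)$-RAC code gives each transmitter $M$ deterministic codewords. For each $\cA$, their prefixes of length $n_\cA$ have squared norm at most $n_\cA$. At each time $n_\cA$, the receiver broadcasts one bit that either stops the transmission or lets it continue. For every $\cA$ and every tuple of messages of the transmitters in $\cA$, with probability at least $1-\epsilon$ the receiver stops at time $n_\cA$ and outputs $\cA$ and those messages.
\end{definition}

\begin{theorem}\label{thm:rac}
Suppose that the channel is admissible and that no entry of $\ms R$ is zero. Fix $\epsilon\in(0,1)$ and $\delta>0$, and let
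\begin{equation}
n^*_\cA=\max_{\cS\subseteq\cA}\Bigg\{\frac{|\cS|\log M}{C_\cS}+\sqrt{\frac{|\cS|V_\cS\log M}{C_\cS^3}}\,Q^{-1}(\epsilon)\Bigg\}.
\end{equation}
For all large $M$, there is an $(\{n_\cA\},M,\epsilon)$-RAC code with $n_\cA\le n_\cA^*+\delta\sqrt{\log M}$ for all $\cA$. Every $(\{n_\cA\},M,\epsilon)$-RAC code has $n_\cA\ge n_\cA^*-\delta\sqrt{\log M}$ for all $\cA$.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:racproof}.
\end{IEEEproof}

\section{A Coupling Inequality}\label{sec:coupling}
In this section and the next, $\Sg$, $C$, and $V$ stand for $\Sg^*_{[K]}$, $C_{[K]}$, and $V_{[K]}$.

\subsection{Supporting Lemmas}
The first lemma collects the published Gaussian inequalities that we use.

\begin{lemma}\label{lem:gauss}
Let $\gamma$ be a Gaussian law with covariance $\ms A\succ0$, and let $P$ be a law on the same space.
\begin{enumerate}
\item[a)] (Talagrand~\cite{tal}) Some coupling of $\xi\sim P$ and $\xi'\sim\gamma$ satisfies $\E\|\ms A^{-1/2}(\xi-\xi')\|^2\le2D(P\|\gamma)$.
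\item[b)] (Poincar\'e and logarithmic Sobolev inequalities~\cite[Chs.~4, 5]{bgl}) For smooth $f$ and smooth positive $dP/d\gamma$,
\[
\Var_\gamma[f]\le\|\ms A\|\,\E_\gamma\|\nabla f\|^2,\qquad D(P\|\gamma)\le\frac{\|\ms A\|}2\,\E_P\Big\|\nabla\log\frac{dP}{d\gamma}\Big\|^2.
\]
\item[c)] (Entropy decay~\cite[Ch.~5]{bgl}) If $\ms A=\alpha\ms I$, then convolving both $P$ and $\gamma$ with $\mc N(0,\alpha'\ms I)$ multiplies $D(P\|\gamma)$ by at most $\alpha/(\alpha+\alpha')$.
\item[d)] (Chen \emph{et al.}~\cite[Th.~1]{cdp}) Let $\ms B\succ0$ be a $K\times K$ matrix with $\ms B\preceq\beta\diag(\ms B_{ii})$, and let $\mb U\sim\phi_{\ms B}$. Then $\E\prod_if_i(\mb U_i)\le\prod_i(\E f_i(\mb U_i)^\beta)^{1/\beta}$ for all $f_i\ge0$. Consequently, any law $P$ on arrays with row marginals $P_i$ satisfies $\sum_iD(P_i\|\phi_{\ms B_{ii}})\le\beta D(P\|\phi_{\ms B})$.
\end{enumerate}
\end{lemma}

The last statement follows from the Donsker--Varadhan formula with $f_i=(dP_i/d\phi_{\ms B_{ii}})^{1/\beta}$. The next lemma describes the minimizer in \eqref{eq:C}.

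\begin{lemma}\label{lem:opt}
The minimizer $\Sg$ exists and is unique. The matrix $\Sg^{-1}-(\Sg+\ms N)^{-1}$ and its inverse $\Sg+\Sg\ms G\Sg$ are diagonal. With $s_i=\lambda_{\min}(\ms R)P_i$, there are numbers $l_i\in[\chi^{-1/2},1]$ such that
\begin{equation}\label{eq:sandwich}
\diag(l_i)\preceq\Sg\preceq\sqrt\chi\,\ms I,\qquad l_i+\chi s_il_i^2\ge1+s_i.
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:opt}.
\end{IEEEproof}

The role of the information density is played by
\begin{equation}\label{eq:j}
\jmath(\mb x;\mb y)=\log\frac{\phi_{\Sg}(\mb x)}{\phi_{\ms I}(\mb x)}+\log\frac{\phi_{\ms N}(\mb y-\mb x)}{\phi_{\Sg+\ms N}(\mb y)}.
\end{equation}
Its mean does not depend on the inner products between different codewords.

\begin{lemma}\label{lem:j}
Suppose that $\|\mb x_i\|^2=n+O(1)$ for all $i$. Then $\jmath(\mb x;\mb x+\mb Z)$ has mean $nC+O(1)$, and the mean equals $nC$ if $\|\mb x_i\|^2=n$ for all $i$. Its variance is $nv(\hat\Sg(\mb x))$, where $v$ is affine, is bounded below by a positive constant on positive semidefinite matrices, and satisfies $v(\Sg)=V$. After centering and scaling, its distribution function is uniformly within $O(n^{-1/2})$ of the standard Gaussian one.
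\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:j}.
\end{IEEEproof}

\subsection{Statement of the Inequality}
Let $\mu_1,\dots,\mu_K$ be finitely supported laws on $\mathbb R^n$. For a coupling $\pi$ of them, define
\begin{equation}\label{eq:Theta}
\Theta(\pi)=D(\pi\|\mu_1\times\dots\times\mu_K)-\E_\pi\log\frac{\phi_\Sg(\mb X)}{\phi_{\ms I}(\mb X)}.
\end{equation}
This measures how much more it costs to correlate the $\mu_i$ than to correlate Gaussian vectors.

From now on, $\pi$ is the minimizing coupling and $\Theta=\Theta(\pi)$. The minimizer is positive on the product of the supports, because the product coupling is positive there and $p\log p$ has slope $-\infty$ at $0$. Lagrange multipliers then give the familiar form~\cite{csiszar}
\begin{equation}\label{eq:sinkhorn}
\pi(\mb x)=\exp\Big\{-\frac12\tr(\mb x^T\Sg^{-1}\mb x)\Big\}\prod_i\psi_i(\mb x_i)
\end{equation}
for some positive functions $\psi_i$ on the supports.

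We compare the \emph{true model}, in which $\mb X\sim\pi$, with the \emph{Gaussian model}, in which $\mb X\sim\phi_\Sg$. For observations generated from $\mb X$ in the same way in both models, $\Delta(\mb U)$ denotes the relative entropy of the true law of $\mb U$ with respect to its law in the Gaussian model. The conditional version $\Delta(\mb U|\mb U')$ is averaged over the true law of $\mb U'$. All such quantities below are finite, since the true laws are finite Gaussian mixtures.

\begin{theorem}\label{thm:coupling}
For every admissible channel, there is a matrix $\tilde{\ms N}\succ\ms N$ such that for all $n$ and all $\mu_1,\dots,\mu_K$,
\begin{equation}\label{eq:coupling}
\Theta\le\Delta(\tilde{\mb Y}),\qquad\text{where }\tilde{\mb Y}=\mb X+\tilde{\mb Z}\text{ and }\tilde{\mb Z}\sim\phi_{\tilde{\ms N}}\text{ is independent of }\mb X.
\end{equation}
\end{theorem}

The proof begins with a bound on $\Theta$ that involves one transmitter at a time. For $b\in(0,1)$, let $w_i(b)$ be the $W_2$ distance between $\phi_1$ and the law of $b\mb X_i+\sqrt{1-b^2}\,\mb Z_0$, where $\mb X_i\sim\mu_i$ and $\mb Z_0\sim\phi_1$ are independent.

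\begin{lemma}\label{lem:middle}
If $0<a_i<b_i<1$ and $\Sg\succeq\diag(1-a_i^2)$, then
\begin{equation}\label{eq:middle}
\Theta\le\sum_i\frac{a_i^2}{2(b_i^2-a_i^2)}\,w_i(b_i)^2.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Couple $\mb V_i=b_i\mb X_i+\sqrt{1-b_i^2}\,\mb Z_0$ with $\mb V_i'\sim\phi_1$ so that $\E\|\mb V_i-\mb V_i'\|^2=w_i(b_i)^2$. Let $\mb T_i$ be $(a_i/b_i)\mb V_i'$ plus independent Gaussian noise of variance $1-a_i^2/b_i^2$ per coordinate. Then $\mb T_i\sim\phi_1$. If $\mb V_i$ were used in place of $\mb V'_i$, the conditional density $p_i(\mb t_i|\mb x_i)$ of $\mb T_i$ would be $\phi_{1-a_i^2}(\mb t_i-a_i\mb x_i)$. Joint convexity of relative entropy therefore gives
\begin{equation}\label{eq:single}
\E\log\frac{p_i(\mb T_i|\mb X_i)}{\phi_{1-a_i^2}(\mb T_i-a_i\mb X_i)}\le\frac{(a_i/b_i)^2\,w_i(b_i)^2}{2(1-a_i^2/b_i^2)}.
\end{equation}

The matrix $\ms\Gamma=\diag(a_i^{-1})\big(\Sg-\diag(1-a_i^2)\big)\diag(a_i^{-1})$ is a correlation matrix. Draw $\mb T\sim\phi_{\ms\Gamma}$, and then draw the $\mb X_i$ independently from their conditional laws given $\mb T_i$. Each pair $(\mb X_i,\mb T_i)$ keeps its law, so the law $\pi'$ of $\mb X$ is a coupling of the $\mu_i$.

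Define the kernels
\[
k_i(\mb x_i,\mb t_i)=\frac{\phi_{1-a_i^2}(\mb t_i-a_i\mb x_i)}{\phi_1(\mb t_i)}=\frac{\phi_{1-a_i^2}(\mb x_i-a_i\mb t_i)}{\phi_1(\mb x_i)}
\]
and the finite measure $\nu(\mb x,d\mb t)=\phi_{\ms\Gamma}(d\mb t)\prod_i\mu_i(\mb x_i)k_i(\mb x_i,\mb t_i)$. By the second expression for $k_i$, the $\mb x$-marginal of $\nu$ is $\prod_i\mu_i(\mb x_i)\cdot\phi_\Sg(\mb x)/\phi_{\ms I}(\mb x)$. The log-sum inequality thus gives $\Theta\le\Theta(\pi')\le\E\log(dP_{\mb X\mb T}/d\nu)$. By Bayes' rule and the first expression for $k_i$, the last quantity is the sum over $i$ of the left-hand side of \eqref{eq:single}.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:coupling} under (A1) or (A2)}
We first show that it suffices to find $a_i>0$ with
\begin{equation}\label{eq:criterion}
\Sg\succeq\diag(1-a_i^2),\qquad \Sg+\ms N\prec\diag(a_i^{-2}-1-\ms N_{ii}).
\end{equation}
The second inequality is strict, so it still holds when $\ms N$ is replaced by some $\tilde{\ms N}\succ\ms N$. Set $b_i=(1+\tilde{\ms N}_{ii})^{-1/2}$. Then $a_i<b_i<1$ and
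\[
(\Sg+\tilde{\ms N})^{-1}\succeq\diag\Big(\frac{a_i^2b_i^2}{b_i^2-a_i^2}\Big).
\]
Lemma~\ref{lem:gauss}a couples $\tilde{\mb Y}$ with $\mb Y^\circ\sim\phi_{\Sg+\tilde{\ms N}}$ so that
\[
\sum_i\frac{a_i^2}{b_i^2-a_i^2}\,\E\|b_i\tilde{\mb Y}_i-b_i\mb Y_i^\circ\|^2\le2\Delta(\tilde{\mb Y}).
\]
The $i$-th expectation is at least $w_i(b_i)^2$, so Lemma~\ref{lem:middle} gives \eqref{eq:coupling}.

\emph{Condition (A1):} By \eqref{eq:sandwich} and $l_i\le1$,
\[
2(1-l_i)/s_i\le3l_i^2-2\le1-3(1-l_i).
\]
Thus $a_i^2=(3+2/s_i)^{-1}$ satisfies $1-a_i^2\le l_i$, which gives the first part of \eqref{eq:criterion}. The second part follows from $\Sg\preceq\sqrt\chi\,\ms I\prec2\ms I$ and $\ms N\preceq\diag(1/s_i)$.

\emph{Condition (A2):} We use the notation of \eqref{eq:two} and assume $r\ne0$, since otherwise (A1) holds. Let $\ms A=\Sg+\ms N$ and $a_i^{-2}=\ms A_{ii}/(|\rho^*|\sqrt{\ms A_{11}\ms A_{22}})$. Then $a_1a_2=|\rho^*|$, which gives the first part of \eqref{eq:criterion}. The second part is equivalent to $1/|\rho^*|>2\sqrt{\ms A_{11}\ms A_{22}}+|\ms A_{12}|$. Put $\omega=1/(1-r^2)$. After we subtract $|\rho^*|$ and multiply by $\sqrt{P_1P_2}$, this inequality reads
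\[
\frac{\sqrt{T^2-4r^2P_1P_2}}{|r|}>2\sqrt{(P_1+\omega)(P_2+\omega)}+|r|\omega.
\]
The left side is at least $\big(1+(P_1+P_2)\sqrt{1-r^2}\big)/|r|$, and the right side is at most $P_1+P_2+(2+|r|)\omega$. For $|r|\le0.36$, we have $\sqrt{1-r^2}>|r|$ and $1/|r|>2.75>(2+|r|)\omega$. This proves \eqref{eq:criterion}.

\subsection{Proof of Theorem~\ref{thm:coupling} under (A3)}\label{sec:high}
Here $\Sg$ may be far from $\ms I$, and the coefficients in \eqref{eq:middle} are too large for the preceding argument. We show instead that if $\pi$ violated \eqref{eq:coupling}, then Lemma~\ref{lem:middle} would produce a coupling better than $\pi$.

We may assume that $u=\sqrt\chi>1$. By Lemma~\ref{lem:opt}, $u^{-1}\ms I\preceq\Sg\preceq u\ms I$. Let $\ms J=\Sg^{-1}$, and for $t>u$ define
\begin{equation}
\mb U^t=(t\ms I-\ms J)\mb X+(t\ms I-\ms J)^{1/2}\mb Z_0,
\end{equation}
where $\mb Z_0\sim\phi_{\ms I}$ is independent of $\mb X$. Observing $\mb U^t$ is equivalent to observing $\mb X$ in noise of covariance $(t\ms I-\ms J)^{-1}$. By data processing, $\Delta(\mb U^t)$ is nondecreasing in $t$.

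In the Gaussian model, the columns of $\mb U^t$ have covariance $t^2\Sg-t\ms I$. Given $\mb X_i$, the row $\mb U_i^t$ has mean $(t-1)\mb X_i$ and covariance $(t-1)\ms I$ in that model. Set
\[
B(t)=\sum_i\Delta(\mb U_i^t),\qquad E(t)=\sum_i\Delta(\mb U_i^t|\mb X_i).
\]

\textbf{Step 1:} We prove the identity
\begin{equation}\label{eq:identity}
\Theta=\Delta(\mb U^t)+E(t)-B(t).
\end{equation}
By \eqref{eq:sinkhorn}, the true posterior of $\mb X$ given $\mb U^t=\mb u$ is proportional to
\[
\prod_i\psi_i(\mb x_i)\exp\{\langle\mb u_i,\mb x_i\rangle-t\|\mb x_i\|^2/2\}.
\]
It is a product whose $i$-th factor depends on $\mb u$ only through $\mb u_i$. The same holds in the Gaussian model. Write $p$ and $g$ for densities in the true and Gaussian models. Bayes' rule gives
\[
\frac{\pi(\mb x)p(\mb u|\mb x)}{p(\mb u)}=\prod_i\frac{\mu_i(\mb x_i)p(\mb u_i|\mb x_i)}{p(\mb u_i)},\qquad
\frac{\phi_\Sg(\mb x)p(\mb u|\mb x)}{g(\mb u)}=\prod_i\frac{\phi_1(\mb x_i)g(\mb u_i|\mb x_i)}{g(\mb u_i)}.
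\]
Dividing the first equation by the second and taking the expected logarithm in the true model yields \eqref{eq:identity}.

\textbf{Step 2:} Fix $t=1+u^3$ and $\tilde{\ms N}=(t\ms I-\ms J)^{-1}$. By (A3), $\ms G\succeq t\ms I\succ t\ms I-\ms J$, so $\tilde{\ms N}\succ\ms N$. Suppose that \eqref{eq:coupling} fails, that is, $\Theta>\Delta(\mb U^t)\ge0$. We show that
\begin{equation}\label{eq:BE}
B(t)\le E(t)\le\frac{u^2-1}{t-1}\,\Theta.
\end{equation}
The first inequality is immediate from \eqref{eq:identity}.

For the second, let $u<s<t$. Lemma~\ref{lem:gauss}d gives $B(s)\le\beta\Delta(\mb U^s)$ with $\beta=(su-1)/(s-1)\ge1$. Since $\Delta(\mb U^s)\le\Delta(\mb U^t)<\Theta$, the identity \eqref{eq:identity} at $s$ gives
\[
E(s)\le\Theta+(\beta-1)\Delta(\mb U^s)\le\beta\Theta.
\]
In both models, $\mb U_i^t$ equals $t\mb X_i-(\ms J\mb X)_i$ plus independent noise of variance $t-\ms J_{ii}$. Given $\mb X_i$, its law is therefore obtained from that of $\mb U_i^s$ by a shift and a convolution with $\phi_{t-s}$. Lemma~\ref{lem:gauss}c yields
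\[
E(t)\le\frac{s-1}{t-1}E(s)\le\frac{su-1}{t-1}\,\Theta.
\]
Letting $s\downarrow u$ proves \eqref{eq:BE}.

\textbf{Step 3:} Let $b^2=1-1/t$ and $\bar{\mb U}_i=\mb U_i^t/\sqrt{t(t-1)}$. In the Gaussian model, $\bar{\mb U}_i\sim\phi_1$, and its law given $\mb X_i$ is $\mc N(b\mb X_i,(1-b^2)\ms I)$. We apply Lemma~\ref{lem:gauss}a to the true law of $\bar{\mb U}_i$, once unconditionally and once given $\mb X_i$. The triangle inequality for $W_2$ then gives
\[
w_i(b)\le\sqrt{2\Delta(\mb U_i^t)}+\sqrt{2\Delta(\mb U_i^t|\mb X_i)/t}.
\]
By Minkowski's inequality and \eqref{eq:BE}, $\sum_iw_i(b)^2\le2(1+t^{-1/2})^2E(t)$. Lemma~\ref{lem:middle} with $a_i^2=1-1/u$ and $b_i=b$ now gives
\begin{equation}\label{eq:loop}
\Theta\le\frac{t(u-1)}{t-u}\,(1+t^{-1/2})^2\,\frac{u^2-1}{t-1}\,\Theta=\frac{(u-1)(u^2-1)}{t-u}\cdot\frac{\sqrt t+1}{\sqrt t-1}\,\Theta.
\end{equation}
Since $t-(2u-1)^2=u(u-2)^2\ge0$, we have $(\sqrt t+1)/(\sqrt t-1)\le u/(u-1)$. The coefficient of $\Theta$ on the right of \eqref{eq:loop} is thus at most $(u^3-u)/(u^3-u+1)<1$. This contradicts $\Theta>0$ and proves Theorem~\ref{thm:coupling}.

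\section{Proof of Theorem~\ref{thm:main}: Converse}\label{sec:converse}
Fixing the messages outside $\cS$ gives a code for the subchannel \eqref{eq:sub} with maximal error at most $\epsilon$. The subchannel is admissible: (A1) and (A3) pass to principal submatrices, and a single transmitter satisfies (A1). It therefore suffices to treat $\cS=[K]$.

By adding one channel use, we may assume that every codeword has squared norm exactly $n$. We may also assume that
\begin{equation}\label{eq:good}
\log M_{[K]}\ge nC-\sqrt{nV}\,Q^{-1}(\epsilon),
\end{equation}
since otherwise there is nothing to prove.

Let $\mu_i$ be the law of the codeword of transmitter $i$ for a uniform message, and let $\mb X\sim\pi$ be the coupling of Section~\ref{sec:coupling}. Given $\mb X$, draw the messages $W_i$ independently and uniformly from $\ms f_i^{-1}(\mb X_i)$. Each $W_i$ is uniform, and the tuple $W$ has entropy
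\begin{equation}\label{eq:HW}
H(W)=\log M_{[K]}-D(\pi\|\mu_1\times\dots\times\mu_K).
\end{equation}
Let $\mb Y$ be the channel output. We realize $\tilde{\mb Y}$ by adding to $\mb Y$ independent noise with law $\phi_{\tilde{\ms N}-\ms N}$. Fix $\eta\in(0,(1-\epsilon)/3)$.

\textbf{Step 1:} We derive a meta-converse for the coupled messages. Let $f(\mb y,\tilde{\mb y})$ be a function of at most quadratic growth such that $e^f$ has mean one in the Gaussian model. Let $q$ be the law of $(\mb Y,\tilde{\mb Y})$ that has density $e^f$ with respect to its law in the Gaussian model. The log-likelihood ratio of the law of $(\mb Y,\tilde{\mb Y})$ given $\mb X=\mb x$ with respect to $q$ is
\[
\Lambda=\jmath(\mb x;\mb Y)-\log\frac{\phi_\Sg(\mb x)}{\phi_{\ms I}(\mb x)}-f(\mb Y,\tilde{\mb Y}).
\]
Apply Lemma~\ref{lem:j} to $\jmath$ and Chebyshev's inequality to $f$. For large $n$, given $\mb X=\mb x$, the probability is at least $\epsilon+\eta$ that $\Lambda$ does not exceed
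\[
\tau(\mb x)=nC-\sqrt{nv(\hat\Sg(\mb x))}\,Q^{-1}(\epsilon+3\eta)-\log\frac{\phi_\Sg(\mb x)}{\phi_{\ms I}(\mb x)}-\E[f|\mb x]+\sqrt{\Var[f|\mb x]/\eta}.
\]

Let $q(m)$ be the probability under $q$ that the decoder outputs the tuple $m$. If $m$ has codewords $\mb x$, then correct decoding and $\Lambda\le\tau(\mb x)$ occur together with probability at least $\eta$. This is where the maximal-error constraint is used. A change of measure gives $q(m)\ge\eta e^{-\tau(\mb x)}$. Since $\sum_mq(m)\le1$, we have $H(W)\le-\E\log q(W)$. Together with \eqref{eq:Theta}, \eqref{eq:HW}, and Jensen's inequality, this gives
\begin{equation}\label{eq:meta}
\log M_{[K]}\le nC+\Theta-\E f-\sqrt n\,Q^{-1}(\epsilon+3\eta)\,\E\sqrt{v(\hat\Sg(\mb X))}+\sqrt{\E\Var[f|\mb X]/\eta}-\log\eta.
\end{equation}

\textbf{Step 2:} Take $f=\log(p_{\mb Y}/\phi_{\Sg+\ms N})(\mb Y)$, where $p_{\mb Y}$ is the true output density. Then $\E f=\Delta(\mb Y)$, and
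\[
\nabla f=\ms G\big(\E[\mb X|\mb Y]-\mb Y\big)+(\Sg+\ms N)^{-1}\mb Y
\]
has second moment $O(n)$. The Poincar\'e inequality gives $\E\Var[f|\mb X]=O(n)$. By \eqref{eq:good} and \eqref{eq:meta}, $\Delta(\mb Y)-\Theta\le O(\sqrt n)$. The chain rule and Theorem~\ref{thm:coupling} now yield
\begin{equation}\label{eq:gap}
\Delta(\mb Y|\tilde{\mb Y})=\Delta(\mb Y)-\Delta(\tilde{\mb Y})=O(\sqrt n).
\end{equation}

\textbf{Step 3:} Take instead $f=\log(p_{\tilde{\mb Y}}/\phi_{\Sg+\tilde{\ms N}})(\tilde{\mb Y})$. Then $\E f=\Delta(\tilde{\mb Y})\ge\Theta$ by Theorem~\ref{thm:coupling}. Let $\E_g$ denote expectation in the Gaussian model. Differentiating the two Gaussian convolutions gives
\[
\nabla f=(\tilde{\ms N}-\ms N)^{-1}\big(\E[\mb Y|\tilde{\mb Y}]-\E_g[\mb Y|\tilde{\mb Y}]\big).
\]
Apply Lemma~\ref{lem:gauss}a to the two conditional laws of $\mb Y$ given $\tilde{\mb Y}$. It bounds the squared distance between their means by a constant times their relative entropy. Hence $\E\|\nabla f\|^2=O(\sqrt n)$ by \eqref{eq:gap}, and Lemma~\ref{lem:gauss}b gives
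\begin{equation}\label{eq:small}
\E\Var[f|\mb X]=O(\sqrt n),\qquad\Delta(\tilde{\mb Y})=O(\sqrt n).
\end{equation}

For each $\xi>0$, the event $\|\hat\Sg(\tilde{\mb Y})-\Sg-\tilde{\ms N}\|>\xi$ has probability at most $e^{-cn}$ in the Gaussian model, for some $c>0$ and all large $n$. By data processing, its true probability is at most $(\Delta(\tilde{\mb Y})+\log2)/(cn)=o(1)$. Also, $\hat\Sg(\tilde{\mb Y})-\hat\Sg(\mb X)\to\tilde{\ms N}$ in probability by Chebyshev's inequality. The bounded matrix $\hat\Sg(\mb X)$ therefore tends to $\Sg$ in probability, and $\E\sqrt{v(\hat\Sg(\mb X))}\to\sqrt V$.

Substituting these facts into \eqref{eq:meta} gives
\[
\log M_{[K]}\le nC-\sqrt{nV}\,Q^{-1}(\epsilon+3\eta)+o(\sqrt n).
\]
Taking $\eta$ small proves \eqref{eq:conv}, and with it the converse part of Corollary~\ref{cor:cap}.

\section{Proof of Theorem~\ref{thm:main}: Achievability}\label{sec:ach}
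\subsection{Encoding}
Draw all codewords independently from a law that, for some constant $c$, has density at most $n^c\phi_1$ and is supported on $n-c\le\|\mb x_i\|^2\le n$. One example is $\phi_1$ conditioned on $n-1\le\|\mb x_i\|^2\le n$, an event whose probability is of order $n^{-1/2}$.

Under \eqref{eq:ach}, we prove that there is an $\epsilon'<\epsilon$ such that, with probability tending to one, the codebooks admit a decoder with maximal error at most $\epsilon'+o(1)$.

Two independent codewords lie within distance $\varrho\sqrt n$ of each other with probability at most $n^c(e\varrho^2)^{n/2}$, by bounding the density and the volume of a ball. Since $\log M_i=O(n)$, there is a fixed $\varrho>0$ such that all $K$ codebooks have minimum distance at least $\varrho\sqrt n$ with probability tending to one.

\subsection{Decoding Metrics}
For a positive definite $K\times K$ correlation matrix $\ms\Gamma$, let $g_{\ms\Gamma}$ denote densities in the model \eqref{eq:channel} with $\mb X\sim\phi_{\ms\Gamma}$. Define
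\begin{equation}
\jmath_{\cS,\ms\Gamma}(\mb x;\mb y)=\log\frac{g_{\ms\Gamma}(\mb x_\cS|\mb x_{\cS^c},\mb y)}{\phi_{\ms I}(\mb x_\cS)},\qquad F_\cS(\ms\Gamma)=\frac12\log\det\big((\ms\Gamma^{-1})_\cS+\ms G_\cS\big).
\end{equation}
For a fixed codeword tuple $\mb x$, the variable $\jmath_{\cS,\ms\Gamma}(\mb x;\mb x+\mb Z)$ has variance $O(n)$ and mean $n\,e_{\cS,\ms\Gamma}(\hat\Sg(\mb x))$, where $e_{\cS,\ms\Gamma}$ is an affine function.

Under $g_{\ms\Gamma}$, the conditional precision matrix of each column of $\mb X_\cS$ is $(\ms\Gamma^{-1})_\cS+\ms G_\cS$. Average the mean over $\mb x\sim\phi_{\ms\Gamma'}$, where $\ms\Gamma'$ is a positive definite correlation matrix. Nonnegativity of relative entropy gives
\begin{equation}\label{eq:tangent}
e_{\cS,\ms\Gamma}(\ms\Gamma')\le F_\cS(\ms\Gamma'),\quad\text{with equality if }\ms\Gamma'=\ms\Gamma.
\end{equation}

Let $\mc K_\cS$ be the compact convex set of correlation matrices $\ms\Gamma$ with $\ms\Gamma_\cS=\Sg^*_\cS$ and $\ms\Gamma_{\cS,\cS^c}=0$. By the Schur complement formula, $(\ms\Gamma^{-1})_\cS\succeq(\ms\Gamma_\cS)^{-1}$, with equality only if $\ms\Gamma_{\cS,\cS^c}=0$. Hence
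\begin{equation}\label{eq:FC}
F_\cS(\ms\Gamma)\ge C_\cS,\quad\text{with equality if and only if }\ms\Gamma\in\mc K_\cS.
\end{equation}
Let $\ms\Gamma^\cS\in\mc K_\cS$ be block diagonal with blocks $\Sg_\cS^*$ and $\ms I$. By Bayes' rule, $\jmath_{\cS,\ms\Gamma^\cS}$ is the metric \eqref{eq:j} of the subchannel \eqref{eq:sub}. Lemma~\ref{lem:j} applies to it, with a variance function that we call $v_\cS$.

Suppose that a correlation matrix $\ms\Gamma'$, possibly singular, lies outside $\mc K_\cS$. Then $\ms\Gamma=(\ms\Gamma'+\ms\Gamma^\cS)/2$ is positive definite and also lies outside $\mc K_\cS$. By affinity, \eqref{eq:tangent}, and \eqref{eq:FC},
\begin{equation}\label{eq:strict}
e_{\cS,\ms\Gamma}(\ms\Gamma')=2e_{\cS,\ms\Gamma}(\ms\Gamma)-e_{\cS,\ms\Gamma}(\ms\Gamma^\cS)\ge2F_\cS(\ms\Gamma)-C_\cS>C_\cS.
\end{equation}

The next lemma is the only place where non-orthogonality is used.

\begin{lemma}\label{lem:one}
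Suppose that no entry of $\ms R$ is zero and that $\cS\ne\mc T$. If $\cS\cap\mc T\ne\emptyset$, then $\mc K_\cS\cap\mc K_{\mc T}=\emptyset$. If $\cS\cap\mc T=\emptyset$, then $C_{\cS\cup\mc T}<C_\cS+C_{\mc T}$.
\end{lemma}
\begin{IEEEproof}
In the first case, assume by symmetry that $\mc T\setminus\cS\ne\emptyset$. A common element would make $\Sg^*_{\mc T}$ block diagonal with respect to $\mc T\cap\cS$ and $\mc T\setminus\cS$. The matrix $\Sg_{\mc T}^*+\Sg_{\mc T}^*\ms G_{\mc T}\Sg_{\mc T}^*$ is diagonal by Lemma~\ref{lem:opt}. Thus $\ms G_{\mc T}$ would be block diagonal, a contradiction.

In the second case, evaluate \eqref{eq:C} for $\cS\cup\mc T$ at the block diagonal matrix with blocks $\Sg^*_\cS$ and $\Sg^*_{\mc T}$. Fischer's determinant inequality gives the claim, and it is strict because $\ms G_{\cS,\mc T}\ne0$.
\end{IEEEproof}

Choose $\zeta>0$ with $3\zeta<C_\cS+C_{\mc T}-C_{\cS\cup\mc T}$ for all disjoint $\cS,\mc T$. Within the set of correlation matrices, choose open neighborhoods $\mc O_\cS$ of $\mc K_\cS$ such that $\mc O_\cS\cap\mc O_{\mc T}=\emptyset$ for distinct intersecting $\cS,\mc T$. Make them small enough that, for some $\epsilon'<\epsilon$,
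\begin{equation}\label{eq:nbhd}
Q\Bigg(\frac{\sqrt{V_\cS}\,Q^{-1}(\epsilon)+\delta/2}{\sqrt{v_\cS(\ms\Gamma'_\cS)}}\Bigg)\le\epsilon'\quad\text{for all }\ms\Gamma'\in\mc O_\cS.
\end{equation}
By \eqref{eq:strict} and compactness, there are finite families $\mc F_\cS\ni\ms\Gamma^\cS$ and a constant $\kappa>0$ such that
\begin{equation}\label{eq:cover}
\max_{\ms\Gamma\in\mc F_\cS}e_{\cS,\ms\Gamma}(\ms\Gamma')\ge C_\cS+\kappa\quad\text{for all correlation matrices }\ms\Gamma'\notin\mc O_\cS.
\end{equation}
Let $\mc L(\mb y)$ be the list of message tuples whose codewords $\mb x$ pass, for every $\cS$, the test
\begin{equation}\label{eq:test}
\max_{\ms\Gamma\in\mc F_\cS}\jmath_{\cS,\ms\Gamma}(\mb x;\mb y)\ge\log M_\cS+\frac\delta2\sqrt n.
\end{equation}

\subsection{Error Analysis}
\textbf{Step 1:} We show that every transmitted tuple is in the list with probability at least $1-\epsilon'-o(1)$. Fix its codewords $\mb x$. Their Gram matrix is within $O(1/n)$ of a correlation matrix $\ms\Gamma'$. Call $\cS$ \emph{critical} if $\log M_\cS\ge n(C_\cS-\zeta)$ and $\ms\Gamma'\in\mc O_\cS$.

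If $\cS$ is not critical, then by Lemma~\ref{lem:j} or \eqref{eq:cover}, the mean of some metric in \eqref{eq:test} exceeds the threshold by a positive multiple of $n$. By Chebyshev's inequality, test $\cS$ fails with probability $O(1/n)$. If $\cS$ is critical, then by Lemma~\ref{lem:j}, \eqref{eq:ach}, and \eqref{eq:nbhd}, it fails with probability at most $\epsilon'+o(1)$.

For large $n$, at most one set is critical. Two intersecting sets are excluded because their neighborhoods are disjoint. Two disjoint critical sets $\cS,\mc T$ would give $\log M_{\cS\cup\mc T}\ge n(C_{\cS\cup\mc T}+\zeta)$, contrary to \eqref{eq:ach}. The union bound completes this step.

\textbf{Step 2:} We show that the list is short. Regard each message tuple as the $K$-element set $\{(i,m_i)\colon i\in[K]\}$. The sunflower lemma~\cite{er} states that any family of more than $K!(k-1)^K$ sets of size $K$ contains $k$ sets whose pairwise intersections are all equal.

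Put $L=K!(n+K)^K$, and fix a transmitted tuple. If $|\mc L(\mb Y)|>L$, then for some $\cS$ the list contains $n+K$ tuples that agree on $\cS^c$ and differ pairwise in every coordinate of $\cS$. At least $n$ of them also differ from the transmitted tuple in every coordinate of $\cS$.

Fix $n$ tuples with this pattern. Condition on $\mb Y$, on the transmitted codewords, and on the common codewords on $\cS^c$. The codewords of the $n$ tuples on $\cS$ remain independent with their original laws. Since $\int\phi_{\ms I}(\mb x_\cS)e^{\jmath_{\cS,\ms\Gamma}(\mb x;\mb y)}d\mb x_\cS=1$, Markov's inequality shows that each tuple passes test $\cS$ with probability at most $n^{cK}|\mc F_\cS|e^{-\delta\sqrt n/2}/M_\cS$. Averaged over the codebooks, therefore,
\[
\mathbb P[|\mc L(\mb Y)|>L]\le\sum_\cS M_{[K]}\Big(n^{cK}|\mc F_\cS|\,e^{-\delta\sqrt n/2}\Big)^n\le e^{-\delta n^{3/2}/4}
\]
for large $n$. There are only $e^{O(n)}$ transmitted tuples. By Markov's inequality and the union bound, with probability tending to one the codebooks satisfy $\mathbb P[|\mc L(\mb Y)|>L]\le1/n$ for all of them.

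\textbf{Step 3:} We select one tuple from the list. Let $\theta=n^{-2/3}$. The decoder draws $\mb Z'\sim\phi_{\ms N}$ and forms
\[
\mb Y'=\mb Y+\sqrt\theta\,\mb Z',\qquad\mb Y''=\mb Y-\mb Z'/\sqrt\theta.
\]
Given the input, these observations are independent, with noise covariances $(1+\theta)\ms N$ and $(1+1/\theta)\ms N$. The decoder outputs the tuple in $\mc L(\mb Y')$ whose codewords $\mb x$ minimize $\|\ms G^{1/2}(\mb Y''-\mb x)\|$.

We have $D(\phi_{(1+\theta)\ms N}\|\phi_{\ms N})\le nK\theta^2/4\to0$. By Pinsker's inequality, the bounds of Steps 1 and 2 hold for $\mb Y'$ up to $o(1)$. By the minimum distance property, a given competitor is at least as close to $\mb Y''$ as the transmitted tuple with probability at most
\[
\exp\Big\{-\frac{\lambda_{\min}(\ms G)\varrho^2n}{8(1+1/\theta)}\Big\}=o(1/L).
\]
The list is independent of $\mb Y''$, so the maximal error is at most $\epsilon'+o(1)$. This proves Theorem~\ref{thm:main}b.

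For the direct part of Corollary~\ref{cor:cap}, let $\sum_{i\in\cS}R_i<C_\cS$ for all $\cS$, and use $\mc F_\cS=\{\ms\Gamma^\cS\}$. By Lemma~\ref{lem:j}, every test in Step 1 then fails with probability $O(1/n)$, so Lemma~\ref{lem:one} is not needed. Steps 2 and 3 are unchanged, and the maximal error tends to zero.

\section{Proof of Theorem~\ref{thm:rac}}\label{sec:racproof}
Solving $|\cS|\log M=nC_\cS-\sqrt{nV_\cS}\,Q^{-1}(\epsilon)$ for $n$ gives the $\cS$-th term in the definition of $n_\cA^*$, up to $O(1)$.

Truncating a RAC code at time $n_\cA$ gives a MAC code for the subchannel $\cA$ with maximal error at most $\epsilon$. If $n_\cA<n_\cA^*-\delta\sqrt{\log M}$, pad this code with zeros to length $\lfloor n_\cA^*-\delta\sqrt{\log M}\rfloor$. For large $M$, the result contradicts Theorem~\ref{thm:main}a.

For achievability, let $n_\cA=\lfloor n_\cA^*+\delta\sqrt{\log M}\rfloor$. These times cut each codeword into fewer than $2^K$ segments. As in~\cite{yke}, draw the segments independently. A segment of length $\ell$ is standard Gaussian, conditioned on having squared norm in $[\ell-1,\ell]$.

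Every prefix of length $n_\cA$ then has a law of the kind allowed in Section~\ref{sec:ach}, and \eqref{eq:ach} holds for the subchannel $\cA$ with some $\delta'>0$ in place of $\delta$. By the union bound, one realization of the codebooks has maximal error at most $\epsilon'+o(1)$ on all subchannels $\cA$, for some $\epsilon'<\epsilon$.

At the earliest decoding time, the receiver declares transmitter $i$ active if the energy per symbol of $\mb Y_i$ exceeds $\ms N_{ii}+1/2$. That energy tends in probability to $\ms N_{ii}+1\{i\in\cA\}$, uniformly over the messages. The estimated set is thus correct with probability $1-o(1)$. The receiver stops at the time assigned to this set and applies the corresponding MAC decoder.

\section{Concluding Remarks}\label{sec:end}
On admissible Gaussian MACs, protecting every message tuple amounts to protecting, for each set of transmitters, the codeword tuples with one least favorable correlation matrix. These matrices determine the capacity region, the dispersions, and the optimal decoding times for random access.

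The problem is not settled for all Gaussian MACs. The results do not cover linearly dependent signatures, including the single-antenna channel without spreading studied in~\cite{yke}. The converse also excludes strongly correlated signatures at low power, where time division can lie outside \eqref{eq:region}. The exact range of validity of \eqref{eq:region} and the third-order term are not determined here.

\appendices
\section{Proof of Lemma~\ref{lem:opt}}\label{app:opt}
The objective in \eqref{eq:C} equals $\frac12[\log\det(\Sg+\ms N)-\log\det\Sg-\log\det\ms N]$. It tends to infinity as $\det\Sg\to0$, so a minimizer exists. Its second derivative in a symmetric direction $\ms E\ne0$ is
\[
\frac12\tr\big[(\Sg^{-1}\ms E)^2\big]-\frac12\tr\big[((\Sg+\ms N)^{-1}\ms E)^2\big],
\]
which is positive because $\Sg^{-1}\succ(\Sg+\ms N)^{-1}\succ0$. The minimizer is therefore unique.

At the minimizer, the gradient $-\frac12[\Sg^{-1}-(\Sg+\ms N)^{-1}]$ is diagonal. The matrix in brackets has inverse $\ms B=\Sg+\Sg\ms G\Sg$, so $\ms B$ is diagonal and positive definite.

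The matrix $\ms A=\ms B^{1/2}\Sg^{-1}\ms B^{1/2}\succ0$ satisfies $\ms A^2-\ms A=\ms B^{1/2}\ms G\ms B^{1/2}\succ0$. Hence
\[
\ms A=\tfrac12\ms I+\big(\tfrac14\ms I+\ms B^{1/2}\ms G\ms B^{1/2}\big)^{1/2}.
\]
We have $\diag(s_i)\preceq\ms G\preceq\chi\diag(s_i)$, and the square root is operator monotone. Thus $\ms A$ lies between the two diagonal matrices obtained by substituting these bounds for $\ms G$. Inverting gives $\diag(l_i)\preceq\Sg\preceq\diag(u_i)$, where $l_i,u_i>0$ solve
\[
l_i+\chi s_il_i^2=\ms B_{ii}=u_i+s_iu_i^2.
\]
Since $\Sg_{ii}=1$, we have $l_i\le1\le u_i$. It follows that $l_i+\chi s_il_i^2\ge1+s_i$ and $\chi l_i^2\ge u_i^2$. The latter inequality gives $l_i\ge\chi^{-1/2}$ and $u_i\le\sqrt\chi$.

\section{Proof of Lemma~\ref{lem:j}}\label{app:j}
Let $\ms A=(\Sg+\ms N)^{-1}$ and $\hat\Sg=\hat\Sg(\mb x)$. Expanding \eqref{eq:j} gives
\[
\jmath(\mb x;\mb x+\mb Z)=nC+\frac n2\tr\big[(\ms I-\Sg^{-1}+\ms A)\hat\Sg\big]+\tr(\mb x^T\ms A\mb Z)+\frac12\tr\big(\mb Z^T(\ms A-\ms G)\mb Z\big).
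\]
Using $\ms A\ms N=\ms I-\ms A\Sg$ and $\tr\Sg=K$, we find that the mean is
\[
nC+\frac n2\tr\big[(\ms I-\Sg^{-1}+\ms A)(\hat\Sg-\Sg)\big].
\]
The first factor in the trace is diagonal by Lemma~\ref{lem:opt}. This proves both claims about the mean.

The linear and quadratic terms in $\mb Z$ are uncorrelated, so
\[
v(\hat\Sg)=\tr(\ms A\ms N\ms A\hat\Sg)+\tfrac12\tr\big[(\ms I-\ms A\ms N)^2\big].
\]
The first term is nonnegative, and the second is a positive constant. Since $\ms A\ms N=(\ms I+\ms G\Sg)^{-1}$, setting $\hat\Sg=\Sg$ gives \eqref{eq:V}.

By orthogonal invariance of the noise, the law of $\jmath$ depends on $\mb x$ only through $\hat\Sg$. We may thus take $\mb x=\hat\Sg^{1/2}\mb c$, where the rows of $\mb c$ are $K$ orthogonal discrete cosine vectors of norm $\sqrt n$ with entries bounded by $\sqrt2$. Then $\jmath$ is a sum of $n$ independent terms with uniformly bounded third moments, and the Berry--Esseen theorem completes the proof.

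\begin{thebibliography}{99}
\bibitem{ppv} Y. Polyanskiy, H. V. Poor, and S. Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.
\bibitem{ml} E. MolavianJazi and J. N. Laneman, ``A second-order achievable rate region for Gaussian multi-access channels via a central limit theorem for functions,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{smg} J. Scarlett, A. Martinez, and A. Guill\'en i F\`abregas, ``Second-order rate region of constant-composition codes for the multiple-access channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{yke} R. C. Yavas, V. Kostina, and M. Effros, ``Gaussian multiple and random access channels: Finite-blocklength analysis,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, 2021; arXiv:2001.03867.
\bibitem{kosut} O. Kosut, ``A second-order converse bound for the multiple-access channel via wringing dependence,'' arXiv:2007.15664.
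\bibitem{tan1} V. Y. F. Tan, ``Second-order asymptotics for the Gaussian multiple-access channel at corner points,'' arXiv:2608.18231, 2026.
\bibitem{tan2} V. Y. F. Tan, ``Second-order asymptotics for the Gaussian MAC on the relative interior of the sum-rate face,'' arXiv:2609.18013, 2026.
\bibitem{dueck} G. Dueck, ``Maximal error capacity regions are smaller than average error capacity regions for multi-user channels,'' \emph{Probl. Control Inf. Theory}, vol. 7, 1978.
\bibitem{cai} N. Cai, ``The maximum error probability criterion, random encoder, and feedback, in multiple input channels,'' \emph{Entropy}, vol. 16, 2014.
\bibitem{moulin} P. Moulin, ``A new metaconverse and outer region for finite-blocklength MACs,'' in \emph{Proc. Inf. Theory Appl. Workshop}, 2013.
\bibitem{wk} F. Wei and O. Kosut, ``A wringing-based proof of a second-order converse for the multiple-access channel under maximal error probability,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2021.
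\bibitem{verdu} S. Verd\'u, ``Capacity region of Gaussian CDMA channels: The symbol-synchronous case,'' in \emph{Proc. 24th Allerton Conf.}, 1986.
\bibitem{nazari} A. Nazari, S. S. Pradhan, and A. Anastasopoulos, ``A new sphere-packing bound for maximal error exponent for multiple-access channels,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2008.
\bibitem{pv} Y. Polyanskiy and S. Verd\'u, ``Empirical distribution of good channel codes with nonvanishing error probability,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{pw} Y. Polyanskiy and Y. Wu, ``Wasserstein continuity of entropy and outer bounds for interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.
\bibitem{bb} R. Bauerschmidt and T. Bodineau, ``A very simple proof of the LSI for high temperature spin systems,'' \emph{J. Funct. Anal.}, vol. 276, 2019.
\bibitem{cdp} W.-K. Chen, N. Dafnis, and G. Paouris, ``Improved H\"older and reverse H\"older inequalities for Gaussian random vectors,'' \emph{Adv. Math.}, vol. 280, 2015.
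\bibitem{et} P. Erd\H os and P. Tetali, ``Representations of integers as the sum of $k$ terms,'' \emph{Random Struct. Algorithms}, vol. 1, 1990.
\bibitem{bbh} M. Brennan, G. Bresler, and W. Huleihel, ``Reducibility and computational lower bounds for problems with planted sparse structure,'' in \emph{Proc. Conf. Learning Theory}, 2018.
\bibitem{tal} M. Talagrand, ``Transportation cost for Gaussian and other product measures,'' \emph{Geom. Funct. Anal.}, vol. 6, 1996.
\bibitem{bgl} D. Bakry, I. Gentil, and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem{csiszar} I. Csisz\'ar, ``$I$-divergence geometry of probability distributions and minimization problems,'' \emph{Ann. Probab.}, vol. 3, 1975.
\bibitem{er} P. Erd\H os and R. Rado, ``Intersection theorems for systems of sets,'' \emph{J. London Math. Soc.}, vol. 35, 1960.
\end{thebibliography}
\end{document}
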